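\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hg}{\hat{g}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Einstein-Weyl Scattering,\\ Circles, and Fourier Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Holomorphic disks have become an effective tool in global
differential geometry. LeBrun and Mason recovered Zoll surfaces from
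disks in $\CP_2$ \cite{lmzoll}, and split-signature self-dual
$4$-manifolds from disks in $\CP_3$ \cite{lmfrei}, the boundaries of the
disks lying in each case on a totally real submanifold. Bohr and Paternain
\cite{bp} have lately constructed Zoll magnetic systems in a similar way.
Results of this kind are often confined to a neighborhood of a model
solution. The Lorentzian Einstein-Weyl equations in dimension three are an
exception: alongside Nakata's perturbative construction \cite{nakata},
there is a global classification, again due to LeBrun and Mason \cite{lm}.

The purpose of this article is to give an elementary proof of that
classification. A {\em Weyl structure} consists of a conformal class $[g]$
and a torsion-free connection $\nabla$ such that
$\nabla g=\alpha\otimes g$ for a $1$-form $\alpha$. It is
{\em Einstein-Weyl} if the symmetrized Ricci tensor of $\nabla$ is a
multiple of $g$; in Lorentzian signature, this means that $\Ric(k,k)=0$
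for every null vector $k$. Cartan \cite{cartan} characterized the
$3$-dimensional solutions by their totally geodesic null surfaces, and
their twistor theory was developed by Hitchin \cite{hitchin} and by Jones
and Tod \cite{jt}. The result to be proved is the following.

\begin{main}[LeBrun-Mason]
The scattering of light rays from past to future infinity
defines a bijection between the equivalence classes of
\begin{itemize}
\item smooth Lorentzian Einstein-Weyl $3$-manifolds $(M,[g],\nabla)$
that are space-time oriented, globally hyperbolic and conformally compact; and
\item diffeomorphisms $\psi:\CP_1\to\CP_1$ that reverse orientation.
\end{itemize}
\end{main}
Here $M$ is connected, and is taken up to diffeomorphisms preserving
$[g]$, $\nabla$ and the space-time orientation, while $\psi$ is taken up to
composition with M\"obius transformations on either side. The model
is de Sitter space, the space of oriented round circles in $S^2$,
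for which $\psi$ is the antipodal map.

In \cite{lm}, the manifold $M$ is obtained as a space of holomorphic disks
in $\CP_1\times\CP_1$ with boundary on the graph of $\psi$. The disks are
produced by deformation theory, Gromov compactness and the connectedness
of the group of orientation-preserving diffeomorphisms of $S^2$. Conformal
infinity is attached by lifting the disks to $\CP_3$, compactifying the
resulting self-dual $4$-manifold, and dividing by a circle action. The
fact that $\psi$ determines $M$ is only sketched there.

We will use the same disks, but none of this machinery. A disk will be
specified by two Fourier coefficients of its boundary, a center $p$ and a
radius $t$, and found from a single equation for a function on the unit
circle. The linearization of this equation is inverted by a Neumann
series. At $t=0$ the equation is regular, and even linear; this
supplies both the starting point for a continuity argument and the
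boundary at infinity. The metric and connection can then be written down.
Finally, we prove that $\psi$ determines $M$ by following the causal
geodesics through a point to their ends.

Several ingredients are borrowed. The Jacobi field argument in Lemma
\ref{scatter}, the doubling of a disk to a map of spheres, and the use of
area as a time function all come from \cite{lm}, where it is also
suggested, following Hitchin, that one should rotate Jacobi fields along
time-like geodesics. Lemma \ref{linear} is the classical elliptic case of
the Markushevich problem, treated by Bojarski \cite{boj} and Mikhailov
\cite{mik}; Toeplitz operators were applied to nonlinear transmission
problems in \cite{wks}. Lemma \ref{equi} is a standard fact about
quasiconformal maps \cite{lv}. We include the short proofs of both. The
counting of Fourier modes in Lemma \ref{weyl} is a version of the usual
passage from a Riemann-Hilbert problem to a Lax pair \cite{tt}, and has
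relatives in \cite{lmzoll,bp}.

\bigskip

We begin with the hypotheses. Our signature is $(-++)$. A
{\em space-time orientation} is an orientation together with a time
orientation; it orients every space-like surface. We call $M$
{\em globally hyperbolic} if some space-like surface is crossed exactly
once by each endless causal curve. As in \cite{lm}, we call it
{\em conformally compact} if it is the interior of a compact
manifold-with-boundary $X$ such that
\begin{itemize}
\item some $\hg\in[g]$ extends to a smooth Lorentz metric on $X$ whose
restriction to $\partial X$ is non-degenerate; and
\item if $\nabla\hg=\alpha\otimes\hg$ and $u$ is a defining function for
$\partial X$, then $\beta:=\alpha-2\,du/u$ is smooth on $X$, and $d\alpha$
vanishes at $\partial X$.
\end{itemize}
We will never use the condition on $d\alpha$, and we will verify it in
the strong sense that all components vanish.

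In a globally hyperbolic manifold, causal diamonds are compact, and no
future- or past-endless causal curve stays in a compact set
\cite[Chapter 14]{oneill}. The first fact forces $\partial X$ to be
space-like, since all points of $M$ near a point of a time-like boundary
would lie in one diamond. Thus $\partial X=\scri_-\sqcup\scri_+$, where
future-pointing vectors point inward along $\scri_-$ and outward along
$\scri_+$. From now on, $u$ is the $\hg$-distance to the boundary, so that
$\hg=-du^2+h_{ij}(u,y)\,dy^idy^j$ on a collar. Along a causal curve in the
collar, $u$ is monotone and
\begin{equation}\label{causal}
|dy/du|_h\leq 1 .
\end{equation}
By the second fact, every endless causal curve therefore runs from a point
of $\scri_-$ to a point of $\scri_+$. The flow of a time-like vector field
now shows that $X\approx\scri_\pm\times[0,1]$.

We need three local formulas. First, let $\cN\to M$ be the circle bundle of
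future null directions. Cartan's distribution $\cD\subset T\cN$ assigns to
the direction of $k$ the $\nabla$-horizontal lift of the plane $k^\perp$.
Given a space-time-oriented $\hg$-orthonormal frame, we parameterize $\cN$ by
$$k=e_0+\cos\theta\,e_1+\sin\theta\,e_2,$$
and we put $k'=\partial k/\partial\theta$. Notice that the linear functions
of $k$ are exactly the trigonometric polynomials in $\theta$ of degree
$\leq1$. If $\hat\nabla$ is the Levi-Civita connection of $\hg$, then
$$\nabla_VY=\hat\nabla_VY-\tfrac12\left(\alpha(V)Y+\alpha(Y)V
-\hg(V,Y)\alpha^\sharp\right),$$
and so $\cD$ is given by
\begin{equation}\label{lax}
\hg(k,\cdot)=0,\qquad d\theta+\lambda-\tfrac12\alpha(k)\,\hg(k',\cdot)=0 ,
\end{equation}
where the $1$-form $\lambda=\hg(\hat\nabla e_0,k')+\hg(\hat\nabla e_1,e_2)$
has degree $\leq1$ in $\theta$. In particular, $[g]$ and $\cD$ determine
$\nabla$.

Second, if $m$ is a real or complex null vector and $v\perp m$ is not null,
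the curvature of any Weyl connection satisfies
\begin{equation}\label{curv}
g(R(m,v)v,m)=g(R(v,m)m,v)=\Ric(m,m)\,g(v,v).
\end{equation}
Indeed, each $R(V,Y)$ is a skew endomorphism plus a scalar. This gives the
first equality. It also shows that $Y\mapsto R(Y,m)m$, which kills $m$,
takes values in $m^\perp=\mathrm{span}(m,v)$, and taking the trace gives
the second.

Third, the Einstein-Weyl equations say \cite{pt} that
$\Ric(\hg)+\frac12\Sym\hat\nabla\alpha+\frac14\alpha\otimes\alpha$ is a
multiple of $\hg$. When we substitute $\alpha=2\,du/u+\beta$, the terms in
$u^{-2}$ cancel, and we find that $\hat\nabla du+\Sym(du\otimes\beta)$ is a
multiple of $\hg$ at $u=0$. Since $\hat\nabla du(\partial_u,\cdot)=0$, it
follows that
\begin{equation}\label{tang}
\beta|_{T\partial X}=0 .
\end{equation}

For an Einstein-Weyl manifold as in the theorem, let $E_\pm$ assign to each
future causal direction the end-point on $\scri_\pm$ of the
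$\nabla$-geodesic tangent to it.

\begin{lem}\label{scatter}
The maps $E_\pm:\cN\to\scri_\pm$ are surjective submersions, with connected
fibers and with $\ker dE_\pm=\cD$. On $\cN$ we have $E_+=\psi\circ E_-$, where
$\psi:\scri_-\to\scri_+$ is an orientation-reversing diffeomorphism.
\end{lem}
\begin{proof}
Up to parameterization, the null geodesics of $\nabla$ are those of $\hg$,
and these meet $\partial X$ transversely. Hence $\cN$ is the product of an
interval with the bundle of null directions over $\scri_\pm$, and $E_\pm$
is a surjective submersion with connected fibers.

A vector in $\cD$ gives a variation through null geodesics whose Jacobi
field satisfies $J(0)\perp k$ and, for suitable affine parameters,
$\nabla_kJ(0)=0$. Let $Y$ be the parallel field with $Y(0)=J(0)$. By
(\ref{curv}), $R(Y,k)k$ is a multiple of $k$, so $J\equiv Y\bmod k$. Thus
$$\hg(J,J)=\hg(Y,Y)=\mathrm{const}\cdot u^2\exp\textstyle\int\beta$$
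tends to zero at both ends. Near either end, $J$ is congruent modulo $k$ to
a field tangent to the level sets of $u$. This field has the same length as
$J$, and its limit is the image of our vector under $dE_\pm$. Hence
$\ker dE_\pm=\cD$. The two submersions therefore have the same fibers, and
differ by a diffeomorphism $\psi$.

Orient $T\cN/\cD$ by the pair $(T,\partial_\theta)$, where $T$ is any lift of
a future time-like vector. Near $\scri_\pm$, take $e_0=T=\mp\partial_u$ and
write $k=e_0+n$. In the coordinates $(u,y,\theta)$ we then have the smooth
expansion
\begin{equation}\label{expand}
E_\pm=y\pm u\,n+O(u^2).
\end{equation}
To leading order, $dE_\pm$ thus sends $(T,\partial_\theta)$ to
$(-n,\pm u\,n')$. Since $\cN$ is connected, $dE_-$ preserves orientation
everywhere and $dE_+$ reverses it everywhere.
\end{proof}

This $\psi$ is the {\em scattering map}. To exploit the time-like geodesics
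as well, let $\TT\subset\CP_1$ be the unit circle $\zeta=e^{i\theta}$, and
let $D$ and $D^*$ be the closed disks $|\zeta|\leq1$ and
$1\leq|\zeta|\leq\infty$. The map
$\zeta\mapsto(1+|\zeta|^2)e_0+2\re\zeta\,e_1+2\im\zeta\,e_2$ identifies $D$
with the set $\Delta_x$ of future causal directions at $x\in M$. This is the
Poincar\'e model: a change of frame acts by an element of $\Aut(D)$, and the
complex structure at a time-like direction $v$ is the $90^\circ$ rotation
$j$ of $T_xM/\RR v$. The oriented conformal surfaces $\scri_\pm$ are also
Riemann surfaces.

\begin{lem}\label{holo}
The maps $E_\pm$ are continuous on the bundle of disks $\Delta_x$. On each
$\Delta_x$ they are holomorphic immersions, smooth up to the boundary.
\end{lem}
\begin{proof}
The point at which a causal geodesic crosses $u=\varepsilon$ depends
continuously on its initial direction. By (\ref{causal}), these points
converge uniformly to $E_\pm$ as $\varepsilon\to0$, so $E_\pm$ is continuous.

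In the collar, put $g=\hg/u^2$, so that $\nabla g=\beta\otimes g$. The outward
$g$-unit tangent $V$ of a time-like $\nabla$-geodesic has Levi-Civita
acceleration $\frac12(\beta^\sharp+\beta(V)V)$ with respect to $g$. With
$\xi_i=g(V,\partial_i)$, $\xi^i=h^{ij}\xi_j$ and
$L=(1+u^2\xi_i\xi^i)^{1/2}$, this says that
$$\frac{dy^i}{du}=-\frac{u\xi^i}{L},\qquad
\frac{d\xi_i}{du}=\frac{\beta_u\xi_i}{2}-\frac1{2L}\left(\frac{\beta_i}{u}
+u\,\partial_ih_{jl}\,\xi^j\xi^l+u\,\beta_j\xi^j\xi_i\right).$$
By (\ref{tang}), this system is smooth up to $u=0$, and its right-hand side is
$O(1+|\xi|)$. Time-like geodesics therefore extend smoothly to $u=0$, with
smooth dependence on their initial data, and they meet $\partial X$
orthogonally. Moreover, one of them ends at any given boundary point.

Along such a geodesic, with parallel tangent $v$, the rotation $j$ of
$TM/\RR v$ is parallel. Its eigenvectors are the complex null vectors
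$m\perp v$, and $R(m,v)v\in\mathrm{span}(m,v)$ by (\ref{curv}). Hence $j$
preserves the space of Jacobi fields modulo $v$. Now $dE_\pm$ sends a tangent
vector $Y\in T_xM/\RR v$ of $\Delta_x$ to the boundary value, modulo the
direction of the geodesic, of the Jacobi field with $J(0)=0$ and
$\nabla_vJ(0)=Y$. By orthogonality, the boundary value of $j$ is the complex
structure of $\scri_\pm$. Thus $E_\pm$ is holomorphic in the interior of
$\Delta_x$. Being continuous on $\Delta_x$ and smooth on $\partial\Delta_x$,
it is smooth up to the boundary.

By Lemma \ref{scatter}, $\partial_\theta E_\pm\neq0$ on $\partial\Delta_x$.
Its winding number, in a trivialization of $E_\pm^*T\scri_\pm$ over
$\Delta_x$, is one more than the number of critical points of
$E_\pm|_{\Delta_x}$. By continuity it is independent of $x$, and for $x$ near
$\scri_\pm$ it equals $1$, by (\ref{causal}) and (\ref{expand}).
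\end{proof}

Given an orientation-reversing diffeomorphism $\psi$ between compact connected
Riemann surfaces, let $S$ be the oriented surface underlying its domain. We
write $S_-$ for $S$ with its given complex structure, and $S_+$ for $S$ with the
complex structure that makes $\psi$ anti-holomorphic. Both induce the given
orientation. By a {\em circle} we will mean a continuous map $f:\CP_1\to S$,
taken modulo $\Aut(D)$, whose restrictions
$$f:D\to S_-\qquad\mbox{and}\qquad f:D^*\to S_+$$
are holomorphic immersions, smooth up to the boundary. Near a point of $\TT$,
such a map sends the two sides of $\TT$ to opposite sides of a smooth arc. It is
therefore a local homeomorphism, and hence a covering. As $S$ is oriented, it
follows that $S$ is a sphere and that {\em $f$ is a homeomorphism}. A circle thus
has an embedded {\em curve} $f(\TT)$, an {\em inside} $f(D-\TT)$ and an
{\em outside} $f(D^*-\TT)$. We denote the set of circles by $M_\psi$. The
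corresponding holomorphic disks of \cite{lm} are the maps
$\zeta\mapsto(f(\zeta),\psi(f(1/\bar\zeta)))$.

When $\psi$ is a scattering map, Lemmas \ref{scatter} and \ref{holo} say that
each $x\in M$ defines a circle
\begin{equation}\label{sky}
f_x(\zeta)=\begin{cases}E_-(\zeta),&\zeta\in D\cong\Delta_x,\\
\psi^{-1}(E_+(1/\bar\zeta)),&\zeta\in D^*.\end{cases}
\end{equation}
In particular, $\scri_\pm\cong\CP_1$.

The equivalence class of $\psi$ does not depend on the compactification. Indeed,
by Lemma \ref{scatter}, the end-point maps of a second one satisfy
$\tilde E_\pm=\sigma_\pm\circ E_\pm$ on $\cN$, for some diffeomorphisms
$\sigma_\pm$. The same relation holds for time-like directions, because the
end-point of a time-like geodesic is the limit of the sets $E_\pm(\cN_x)$ as $x$
runs along it. By Lemma \ref{holo}, the maps $\sigma_\pm$ are therefore
holomorphic.

\bigskip

Now let $\psi$ be any orientation-reversing diffeomorphism of $\CP_1$. Our next
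task is to find all of its circles. Let $H_+$ and $H_-$ be the closed subspaces of
$L^2(\TT)$ spanned by the $\zeta^n$ with $n\geq0$ and $n<0$, respectively. Let $\Pi$
be the orthogonal projection onto $H_-$, and put $\cW=H_-\cap W^{1,2}(\TT)$.

\begin{lem}\label{linear}
Let $a:\TT\to\CC-\{0\}$ have a continuous logarithm, and let $b$ be measurable, with
$\|b/a\|_\infty<1$. Then $h\mapsto\Pi(ah+b\bar h)$ is a real-linear automorphism of
$H_-$. If $a,b\in W^{1,2}$, it is also an automorphism of $\cW$.
\end{lem}
\begin{proof}
Choose a trigonometric polynomial $c$ so close to $-\log a$ that
$|e^ca-1|+|e^cb|\leq\kappa$ for a constant $\kappa<1$, and write $c=c_++c_-$ with
$c_\pm\in H_\pm$. The operators $h\mapsto e^{c_-}h$ and $h\mapsto\Pi(e^{c_+}h)$ are
automorphisms of both $H_-$ and $\cW$. Applying the first before our operator and
the second after it, we obtain $1+N$, where
$$Nh=\Pi\left((e^ca-1)h+e^{c_++\bar c_-}\,b\,\bar h\right).$$
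In the $L^2$ norm, $\|Nh\|\leq\kappa\|h\|$, so $1+N$ is invertible on $H_-$. If
$a,b\in W^{1,2}$, then for any $\varepsilon>0$ we also have
$$\|(Nh)_\theta\|\leq\kappa\|h_\theta\|+C\|h\|_\infty
\leq(\kappa+\varepsilon)\|h_\theta\|+C_\varepsilon\|h\|.$$
Hence $N$ is a contraction of $\cW$ in the norm $\|h_\theta\|+\Lambda\|h\|$, for
large $\Lambda$.
\end{proof}

\begin{lem}\label{equi}
Fix $K,d>0$. Consider the Lipschitz homeomorphisms $f$ of the unit sphere that
satisfy $|df|^2\leq K\det df$ almost everywhere, and that send some three points at
mutual distances $\geq d$ to points at mutual distances $\geq d$. These maps are
equicontinuous.
\end{lem}
\begin{proof}
Let $l(r)$ be the length of the image of the round circle of radius $r$ about a given
point. By the Cauchy-Schwarz inequality,
$\int l(r)^2\,dr/r\leq2\pi\int|df|^2\leq8\pi^2K$. For small $\varepsilon$, there is
thus an $r\in(\varepsilon,d/2)$ with
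$l(r)^2\leq8\pi^2K/\log(d/2\varepsilon)<d^2$. One side of the image curve has
diameter at most $l(r)$. This side must be the image of the ball of radius $r$,
because the complement of that ball contains two of the three points.
\end{proof}

Fix $q\in S$, and choose affine coordinates $z$ on $S_--\{q\}$ and $w$ on
$S_+-\{q\}$. Then $z=\varphi(w)$, where $\varphi$ is an orientation-preserving
diffeomorphism of $\CC$. Since $S$ is compact, $|d\varphi|^2\leq K\det d\varphi$ for a
constant $K$ depending only on $\psi$. The rescaled maps
$$\varphi_{p,t}(w)=\frac{\varphi(p+tw)-\varphi(p)}{t}=\int_0^1d\varphi_{p+stw}(w)\,ds$$
are diffeomorphisms satisfying the same inequality. They depend smoothly on
$(p,t)\in\CC\times\RR$, and $\varphi_{p,0}=d\varphi_p$.

\begin{lem}\label{solve}
For each $(p,t)\in\CC\times\RR$, there is a unique $\gamma\in\zeta+\cW$ with
\begin{equation}\label{master}
\Pi(\varphi_{p,t}\circ\gamma)=0 .
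\end{equation}
It is a smooth function of $(p,t,\theta)$. The holomorphic extensions $F:D\to\CC$ of
$\varphi_{p,t}\circ\gamma$ and $G:D^*\to\CP_1$ of $\gamma$ are immersions.
\end{lem}
\begin{proof}
Write $\gamma=\zeta+h$, and let $\cZ\subset\CC\times\RR\times\cW$ be the set of
solutions $(p,t,h)$. The left-hand side of (\ref{master}) is a smooth map to $\cW$.
Its derivative in $h$ is the operator of Lemma \ref{linear}, with
\begin{equation}\label{ab}
a=\varphi_w(p+t\gamma),\qquad b=\varphi_{\bar w}(p+t\gamma).
\end{equation}
That lemma applies because $|\varphi_w|>|\varphi_{\bar w}|$ on all of $\CC$, so that
$\varphi_w$ has a logarithm. By the implicit function theorem, $\cZ$ is locally a
smooth graph $h=h_{p,t}$ over $\CC\times\RR$.

The same theorem solves $\Pi(\varphi_{p,t}\circ(e^{is}\zeta+h))=0$ for small $s$, with
smooth dependence on $(p,t,s)$. By local uniqueness, the solution is
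$h_{p,t}(e^{is}\zeta)$. Evaluating it at a point of $\TT$, we see that
$h_{p,t}(e^{i\theta})$ is smooth in $(p,t,\theta)$.

For any solution, $F$ and $G$ are therefore smooth up to $\TT$, where
$$F'=aG'-b\,\bar\zeta^{2}\,\overline{G'}.$$
Suppose that $F'$ or $G'$ vanishes at a point $\zeta_0$ of its domain; if
$\zeta_0\in\TT$, then both do. Then $F'/(\zeta-\zeta_0)\in H_+$, while
$\tilde h=G'/(\zeta-\zeta_0)$ is a non-zero element of $H_-$. Dividing the last
equation by $\zeta-\zeta_0$ gives $\Pi(a\tilde h+\tilde b\,\overline{\tilde h})=0$ with
$|\tilde b|=|b|$, contradicting Lemma \ref{linear}. Since $G$ has a simple pole at
$\infty$, both $F$ and $G$ are thus immersions. As in the definition of a circle, it
follows that $\varphi_{p,t}^{-1}\circ F$ and $G$ fit together into a homeomorphism $Z$
of $\CP_1$. It satisfies $|dZ|^2\leq K\det dZ$.

Next, we show that $\cZ\to\CC\times\RR$ is proper. Since
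$G=\zeta+\sum_{n\geq1}g_n\zeta^{-n}$ is injective, the curve $\gamma$ encloses the area
$\pi(1-\sum n|g_n|^2)$, and so $|g_n|\leq1$. Hence $|Z(\zeta)-\zeta|\leq1$ for
$|\zeta|=2$. Therefore $|\gamma|\leq3$, and Lemma \ref{equi} applies to $Z$ with the
three points $2,-2,\infty$. Any sequence in $\cZ$ along which $(p,t)$ converges thus has
a subsequence along which $\gamma$, and with it $a$ and $b$, converge uniformly. The
$\theta$-derivative of (\ref{master}) reads
$$\Pi(ah_\theta+b\,\overline{h_\theta})=-\Pi(ia\zeta-ib\bar\zeta).$$
The operators on the left converge in norm on $H_-$, and their limit is invertible by
Lemma \ref{linear}. So $h_\theta$ converges in $L^2$, and $h$ converges in $\cW$.

Being a proper local homeomorphism, $\cZ\to\CC\times\RR$ is a covering. For $t=0$,
equation (\ref{master}) is linear, and has exactly one solution by Lemma \ref{linear}.
The covering therefore has one sheet.
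\end{proof}

For $t>0$, the formula $w\circ f=p+tZ$ defines a circle with $q$ outside it, whose
curve is
$$w=\Gamma(p,t,\theta):=p+t\gamma .$$
Conversely, a circle with $q$ outside it has a unique parameterization such that
$w\circ f=t\zeta+p+O(1/\zeta)$ at $\infty$ with $t>0$, and then $(w\circ f-p)/t$ solves
(\ref{master}). These circles thus correspond bijectively to the points of
$\CC\times(0,\infty)$.

To include $t=0$, let $X_\psi=M_\psi\sqcup\scri_-\sqcup\scri_+$, where $\scri_\pm$ are now
two copies of $S$. We regard $y\in\scri_\pm$ as a degenerate circle with curve $\{y\}$.
The rest of $S$ is outside it if $y\in\scri_-$, and inside it if $y\in\scri_+$. We write
$C_x$ for the curve of $x\in X_\psi$. Then $(p,t)$ identifies
$$U_q^-=\{x\in X_\psi: q\mbox{ is outside }x\}$$
with $\CC\times[0,\infty)$. Exchanging $S_-$ with $S_+$ and $\zeta$ with $1/\zeta$, we
obtain similar coordinates on the set $U_q^+$ of those $x$ that have $q$ inside.

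\begin{lem}\label{manifold}
These charts make $X_\psi$ a smooth, compact, connected $3$-manifold with boundary
$\scri_-\sqcup\scri_+$. A family of circles is a smooth map to $M_\psi$ whenever its
loops $f|_\TT$ form a smooth family.
\end{lem}
\begin{proof}
Let $f$ be any parameterization of a circle in $U_q^-$, put $\ell=w\circ f|_\TT$, and let
$c_n(\ell)$ be the Fourier coefficients. The extension of $\ell$ to $D^*$ has a single
simple pole, say at $1/s$, so it differs from a non-zero multiple of $\zeta/(1-s\zeta)$ by
a function holomorphic on $D^*$. With $m(\zeta)=(\zeta+\bar s)/(1+s\zeta)$, we therefore
have
\begin{equation}\label{coords}
s=c_2(\ell)/c_1(\ell),\qquad p=c_0(\ell\circ m),\qquad t=|c_1(\ell\circ m)| .
\end{equation}
This proves the last assertion. The overlaps of the charts are open, since the loops
$\Gamma$ vary continuously, and (\ref{coords}) shows that the transition maps are smooth at
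interior points. Near a boundary point, in the coordinates $(\tilde p,\tilde t)$ of a second
chart, we have $\ell=\ell_0(\tilde p)+\tilde t\,\ell_1$ with $\ell_0$ and $\ell_1$ smooth.
At $\tilde t=0$, the loop $\ell_1$ is a non-zero multiple of an element of $\zeta+\cW$. Hence
$s=c_2(\ell_1)/c_1(\ell_1)$ is smooth and vanishes at $\tilde t=0$, and
$p=\ell_0+\tilde t\,c_0(\ell_1\circ m)$ and $t=\tilde t\,|c_1(\ell_1\circ m)|$ are smooth as
well.

Given two points of $X_\psi$, choose $q$ on neither curve. Both points then lie in the
disjoint union $U_q^-\sqcup U_q^+$, so $X_\psi$ is Hausdorff. It is connected because any two
charts of the same sign meet, and each circle lies in charts of both signs.

For compactness, give $S_-=\CP_1$ its round metric. For each circle $f$, choose a M\"obius
transformation $m$ such that $m\circ f^{-1}$ fixes $0,1,\infty$. These maps are
equicontinuous by Lemma \ref{equi}, and each takes the curve $f(\TT)$ to a round circle, which
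misses an open hemisphere. There is thus a $\delta>0$ such that every $C_x$ misses some ball of
radius $2\delta$. Consequently, every $C_x$ misses the $\delta$-ball about one of finitely many
points $q_i$. This condition bounds $\Gamma$, and hence its Fourier coefficients $p$ and $t$, in
the chart $U_{q_i}^\pm$ that contains $x$. So finitely many compact sets cover $X_\psi$.
\end{proof}

\bigskip

We next put a geometry on $M_\psi$. A smooth family of embedded closed curves
$C_x\subset S$, parameterized by a $3$-manifold $U$, has an incidence hypersurface
$\cC=\{(x,y):y\in C_x\}\subset U\times S$. Call a Weyl structure on $U$ {\em adapted} to the
family if some bundle isomorphism $\cN\to\cC$ over $U$ carries $\cD$ to the kernel of the
derivative of $\cC\to S$. The null planes at $x$ are then the projections of these kernels; each
consists of the vectors that give $C_x$ zero normal velocity at a specified point. Thus the family
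determines $[g]$, the isomorphism, and $\cD$. By (\ref{lax}), {\em a family has at most one adapted
Weyl structure}.

\begin{lem}\label{weyl}
The curves $C_x$, $x\in M_\psi$, have an adapted Weyl structure. It is Einstein-Weyl, and
$X_\psi$ is a conformal compactification of it. The conformal structure induced on
$\scri_\pm$ is that of $S_\pm$.
\end{lem}
\begin{proof}
By uniqueness and symmetry, it is enough to work in a chart $U_q^-$; the local metrics
$\hg$ can afterwards be patched by a partition of unity. We let $(p,t)$ range over all of
$\CC\times\RR$, and write $d$ for the exterior derivative in these variables. Consider the
$\theta$-dependent complex $1$-forms
$$A=\frac{d(\varphi\circ\Gamma)}{F_\theta},\qquad B=\frac{d\Gamma}{\gamma_\theta}.$$
Here $\varphi\circ\Gamma=\varphi(p)+tF$, $F_\theta=i\zeta F'$ and $\gamma_\theta=i\zeta G'$.
By Lemma \ref{solve}, $\zeta A$ extends holomorphically to $D$, while $B$ extends
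holomorphically to $D^*$, with $B(\infty)=-i\,dt$. So neither $A$ nor $\bar B$ has Fourier
modes below $-1$. With $a$ and $b$ as in (\ref{ab}), and with
$\mu=b\,\overline{\gamma_\theta}/(a\gamma_\theta)$, the chain rule gives
\begin{equation}\label{jump}
A=\frac{B+\mu\bar B}{1+\mu},\qquad\mbox{so that}\qquad A-\bar B=\frac{2i\im B}{1+\mu}.
\end{equation}
Since $|\mu|<1$, the Schwarz integral provides functions $\chi_1,\chi_2$, holomorphic in
$\zeta\in D$ and smooth in all variables, such that on $\TT$
$$\im\chi_1=\arg(1+\mu),\qquad \im\chi_2=1/\rho,\qquad\mbox{where}\quad
\rho:=\frac{e^{\chi_1}}{1+\mu}>0 .$$
Now set
$$\Theta=\frac{e^{\chi_1}}{2i}(A-\bar B)=\rho\im B,\qquad \omega=\bar B+\chi_2\Theta .$$
Both forms are real, and neither has modes below $-1$. They are therefore trigonometric
polynomials in $\theta$ of degree $\leq1$. In particular,
$$\Theta=-e^0+\cos\theta\,e^1+\sin\theta\,e^2$$
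for smooth $1$-forms $e^j$ on $\CC\times\RR$. If all three kill a vector $V$, then $B(V)$ is real
on $\TT$, and so is a real constant. This constant equals $-i\,dt(V)$, so it is zero. Hence
$d\Gamma(V)=0$, and $V=0$. The $e^j$ thus form a coframe, and we define
$$\hg=-(e^0)^2+(e^1)^2+(e^2)^2,\qquad\mbox{so that}\quad\Theta=\hg(k,\cdot).$$

For $t\neq0$, the full differential of $\Gamma$ is $\gamma_\theta(t\,d\theta+B)$. The level sets of
$\Gamma$ are therefore the integral surfaces of
\begin{equation}\label{level}
\hg(k,\cdot)=0,\qquad d\theta+\omega/t=0 ,
\end{equation}
and we must compare this with (\ref{lax}). Having degree $\leq1$, the form $\omega/t-\lambda$
equals $Q(k,\cdot)$ for a bilinear form $Q$. The level sets project to null surfaces, with tangent
planes $k^\perp$, and any null surface is ruled by null geodesics. Along these,
$d\theta+\lambda=0$, and so $Q(k,k)=0$. Hence $Q$ is a multiple of $\hg$ plus a skew form
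$\mathrm{vol}(Y,\cdot,\cdot)$. Since $\mathrm{vol}(Y,k,k')=-\hg(Y,k)$, there is a unique $1$-form
$\alpha$ such that
\begin{equation}\label{alpha}
\omega(k')/t-\lambda(k')=Q(k,k')=-\tfrac12\alpha(k)\qquad\mbox{for all }\theta .
\end{equation}
As $k$ and $k'$ span $k^\perp$, the systems (\ref{lax}) and (\ref{level}) coincide for this
$\alpha$. We have thus found an adapted Weyl structure. The direction of $k$ is parallel along each
of the null surfaces above, so $R(k',k)k$ is a multiple of $k$. By (\ref{curv}), the structure is
Einstein-Weyl.

It remains to examine $t=0$, across which $\hg$ and $t\alpha$ are smooth. There $a$ and $b$ are
independent of $\theta$, and the solution of (\ref{master}) is the ellipse
$\gamma=\zeta-(b/a)\bar\zeta$, with $F=\nu\zeta$ and $\nu=a-|b|^2/\bar a$. Hence
$$A=-i(dt+e^{-i\theta}\eta),\qquad\mbox{where}\quad\eta=d(\varphi(p))/\nu .$$
On $\ker\Theta$, we see from (\ref{jump}) that $A=B=\omega$ is real. So $\Theta=r\im A$ for some
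$r\neq0$, and $r$ is independent of $\theta$ because $\Theta$ has degree $\leq1$. That is,
\begin{equation}\label{frame}
e^0=r\,dt,\qquad e^1+ie^2=-r\eta\qquad\mbox{at }t=0 .
\end{equation}
The boundary is therefore space-like, with the conformal structure $|dz|^2$ of $S_-$. Moreover,
$\omega(k')=A(k')=-1/r=-dt(k)$, so (\ref{alpha}) gives $t\alpha=2\,dt$ at $t=0$. Thus
$\alpha-2\,dt/t$ is smooth.

The local computation (\ref{tang}) now shows that the tangential component of $d\alpha$ vanishes at
$t=0$. For the other components, note that $\varphi_{p,-t}(-w)=-\varphi_{p,t}(w)$, so that
$\Gamma(p,-t,\theta)=\Gamma(p,t,\theta+\pi)$ by the uniqueness in Lemma \ref{solve}. The reflection
$t\mapsto-t$ thus preserves the family of curves, hence the Weyl structure, and hence $d\alpha$,
which is independent of the choice of metric. So $d\alpha(\partial_t,\cdot)=0$ at $t=0$.
\end{proof}

For $t>0$, the outward normal velocity of $C_x$ under a vector $V$ is a positive multiple of
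$-\im B(V)$, and so of $-\hg(k,V)$. If $V$ is causal, this function has one sign and at most one
zero. We declare $V$ to be future-pointing if it moves the curve outward, and we orient
$\cN_x\cong C_x$ as the boundary of the inside. This gives $M_\psi$ a space-time orientation, for
which the frames above are positive. By (\ref{frame}), $\scri_-=S_-$ as a Riemann surface.

Let $\tau:X_\psi\to[0,4\pi]$ be the round area of the inside. It is continuous, with
$\tau^{-1}(0)=\scri_-$ and $\tau^{-1}(4\pi)=\scri_+$, and so restricts to a proper smooth function
$M_\psi\to(0,4\pi)$. Since $d\tau$ is positive on future causal vectors, the level sets are
space-like. For the same reason, on a compact slab $\tau^{-1}[\tau_1,\tau_2]$ the increase of $\tau$
along a causal curve controls its Riemannian length. An endless causal curve therefore crosses every
level exactly once, and $M_\psi$ is globally hyperbolic.

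\bigskip

We can now finish the proof of the theorem. The lift to $\cN$ of a null geodesic of $M_\psi$ is
tangent to $\cD$, so the curves $C_x$ along it all pass through one point $y\in S$. The geodesic
therefore runs from $y\in\scri_-$ to $y\in\scri_+$, and the scattering map is the identity of $S$. By
Lemma \ref{scatter} this map reverses orientation, so the Riemann surface $\scri_+$ is the conjugate of
$S_+$. But $\psi$ identifies this conjugate holomorphically with $\CP_1$. {\em The scattering map of
$M_\psi$ is thus $\psi$.} Equivalent diffeomorphisms clearly give isomorphic manifolds $M_\psi$.

Conversely, let $M$ be any Einstein-Weyl manifold as in the theorem, with scattering map $\psi$. Then
(\ref{sky}) defines a map
$$\Phi:M\to M_\psi,\qquad x\mapsto f_x,$$
which is smooth by Lemma \ref{manifold}. By Lemma \ref{scatter}, the Weyl structure of $M$ is adapted to
the curves $C_{\Phi(x)}=E_-(\cN_x)$. A vector in $\ker d\Phi$ gives the curve zero normal velocity
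everywhere, so it lies in every null plane, and is zero. Hence $\Phi$ is a local diffeomorphism. The
pull-back of the Weyl structure of $M_\psi$ is adapted to the same curves, and so equals that of $M$. By
construction, $\Phi$ preserves the orientation of each $\cN_x$. It also preserves the time orientation,
since by (\ref{expand}) the curves near $\scri_-$ expand toward the future.

As $x\to\partial X$, the diameter of $E_-(\cN_x)=\psi^{-1}(E_+(\cN_x))$ tends to zero, by
(\ref{causal}). So $\Phi$ is proper, and is therefore a covering. Finally,
$M_\psi\approx S^2\times(0,1)$ is simply connected, by the product decomposition noted after
(\ref{causal}). Thus {\em $\Phi$ is an isomorphism}, and the theorem is proved.\hfill$\blacksquare$

\bigskip

We close with three remarks. First, the condition on $d\alpha$ played no part in identifying $M$ with
$M_\psi$, so it can be dropped from the definition of conformal compactness without enlarging the class
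of manifolds in the theorem. Second, Lemma \ref{solve} uses only one derivative of the unknown loop,
which suggests asking how much regularity of $[g]$ and $\nabla$ corresponds to a scattering map of class
$C^r$. Third, the analysis rests on the inequality $|b|<|a|$, which holds because the boundary condition
is the graph of an orientation-reversing diffeomorphism. The method therefore says nothing about other
totally real spheres in $\CP_1\times\CP_1$, and it would be interesting to know whether anything can take
the place of this inequality for them, or for the disks of \cite{lmfrei}.

\end{document}
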